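\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\ad}{ad}
\def\kk{\Bbbk}
\def\C{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\JJ{\mathcal{J}}
\def\BB{\mathcal{B}}
\def\FF{\mathcal{F}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\ev{{\bar 0}}
\def\od{{\bar 1}}
\def\sub{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
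\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Splitting subgroups of classical supergroups and residues on flag supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We classify the splitting subgroups of $GL(m|n)$, $SOSp(m|2n)$, $Q(n)$ and $D(2,1;a)$ in every characteristic other than $2$, allowing arbitrary closed subgroup schemes. We do the same for $G(3)$ and $F(4)$ outside characteristics $2$ and $3$, and for $P(n)$ in characteristic $p>3$. In positive characteristic the minimal splitting subgroups form finitely many conjugacy classes, which we list, and there is usually more than one. Volumes of compact forms, used over $\C$ by Serganova and Sherman, are replaced by an algebraic residue formula.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic $p\neq2$, with $\kk=\C$ if $p=0$. Let $G$ be a quasireductive supergroup over $\kk$, by which we mean that its even subgroup $G_0$ is connected and reductive. We call a closed subgroup scheme $K\sub G$ \emph{splitting} if restriction
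\[
\Ext^i_G(M,M')\to\Ext^i_K(M,M')
\]
is injective for all $i$ and all $G$-modules $M,M'$. For a finite group in characteristic $p$, this property singles out the subgroups containing a Sylow $p$-subgroup.

Serganova and Sherman \cite{SS1} introduced the notion over $\C$, for quasireductive $K$. Their main theorem gives the splitting subgroups $SL(1|1)^{\min(m,n)}\sub GL(m|n)$, $Q(2)^d\sub Q(2d)$, $Q(2)^d\times Q(1)\sub Q(2d+1)$, and $SL(1|1)$ in defect one. It also shows that they are minimal and unique up to conjugacy, apart from the case of $GL(m|n)$. Serganova and Vaintrob \cite{SV} proved that defect subgroups are splitting in all Kac--Moody supergroups. The three authors then showed in \cite{SSV} that the minimal quasireductive splitting subgroups of any complex quasireductive supergroup are conjugate.

These results rest on integration over compact forms, which confines them to characteristic zero and to quasireductive $K$. Here we remove both restrictions for the classical supergroups.

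\subsection{Main theorem}\label{sec_main}
Let $G$ be one of the \emph{basic} supergroups
\[
GL(m|n),\quad SOSp(m|2n),\quad D(2,1;a),\quad G(3),\quad F(4),
\]
or else $Q(n)$ or $P(n)$, with $m,n\geq1$. Fix a maximal torus $T$ and a Borel subgroup $B_0=T\ltimes U$ of $G_0$. A \emph{defect set} is a set $A$ of weights of $\fg_\od$ of the following form.
\begin{itemize}
\item For basic $G$, it is $\{\pm\alpha_1,\dots,\pm\alpha_d\}$, where the $\alpha_i$ are a maximal family of mutually orthogonal, linearly independent isotropic roots.
\item For $Q(n)$, it is $\{0\}$.
\item For $P(n)$, it consists of $\pm(\epsilon_{a_i}+\epsilon_{b_i})$ for $d=\lfloor n/2\rfloor$ disjoint pairs $a_i<b_i$, together with $2\epsilon_j$ if an index $j$ is left over.
\end{itemize}
Let $V_A\sub\fg_\od$ be the sum of the corresponding weight spaces. We say that $A$ is \emph{adapted} if some cocharacter of $T$ is positive on the roots of $U$ and nonnegative on $A$.

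For $p>0$ let $S_A$ be the smallest subgroup that contains $U$ and whose Lie superalgebra contains $V_A$. One case needs a further generator: if $G=SOSp(2d+1|2n)$ and $p<2(n-d)$, we also include the root space $\fg_{\delta_j}$, where $j$ is the least index such that $\delta_j$ does not occur in $A$.

\begin{thm}\label{thm_main}
Let $p>2$, and let $p>3$ if $G$ is $G(3)$, $F(4)$ or $P(n)$. A subgroup of $G$ is splitting if and only if it contains a conjugate of $S_A$ for some adapted defect set $A$. These $S_A$ are pairwise non-conjugate minimal splitting subgroups, and their number is as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c}
GL(m|n)&\binom md\binom nd,\quad d=\min(m,n)\\
SOSp(2l+1|2n)&\binom ld\binom nd,\quad d=\min(l,n)\\
SOSp(2l|2n)&\left(\binom ld+\binom{l-1}{d-1}\right)\binom nd,\quad d=\min(l,n)\\
D(2,1;a),\ G(3),\ F(4)&3,\ 3,\ 5\\
Q(n),\ P(2d),\ P(2d+1)&1,\ 1,\ d+1
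\end{array}
\]
\end{thm}

Thus uniqueness up to conjugacy holds in every odd characteristic for $GL(n|n)$ and $Q(n)$, and fails in every odd characteristic for $GL(2|1)$. One cannot avoid non-quasireductive subgroups here, since for $p>0$ there are essentially no proper quasireductive splitting subgroups (Corollary \ref{cor_qred}). Over $\C$ uniqueness persists among all closed subgroups.

\begin{thm}\label{thm_zero}
Let $\kk=\C$ and let $K\sub G$ be any closed subgroup.
\begin{enumerate}
\item If $G$ is basic, then $K$ is splitting if and only if it contains a conjugate of the defect subgroup $D$ generated by $V_A$.
\item If $G=Q(n)$ and $d=\lfloor n/2\rfloor$, then $K$ is splitting if and only if it contains a conjugate of $B(2)^d\times Q(1)^{n-2d}$, where $B(2)$ is a Borel subgroup of $Q(2)$.
\end{enumerate}
\end{thm}

For the ``if'' parts of Theorem \ref{thm_zero} we quote from \cite{SS1,SV} that $D$ and $Q(2)^d\times Q(1)^{n-2d}$ are splitting over $\C$. Theorem \ref{thm_main} does not depend on those papers. The groups $SL(m|n)$ and $PSL(n|n)$ are treated in Corollary \ref{cor_psl}. We do not classify the splitting subgroups of $P(n)$ for $p=0,3$, of $G(3)$ and $F(4)$ for $p=3$, or of a general quasireductive supergroup.

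\subsection{Connections to sheaf cohomology}
For reductive groups, Kempf's vanishing theorem implies that Borel subgroups are splitting \cite{CPSK}. The subgroups $S_A$ lie in parabolic subgroups with Levi factor generated by $T$ and a defect subgroup. Parabolics of this kind were introduced over $\C$ in \cite{GGNW}. There, outside type $P$, the cohomology of the structure sheaf is computed and the induction spectral sequence with trivial coefficients is shown to collapse. Sam and Snowden \cite{SaSn} computed the structure sheaf cohomology of complex supergrassmannians by means of Koszul complexes. We use the same complexes, but we need only the top cohomology group of the Berezinian.

\subsection{Residues on flag supervarieties}
Our source of splitting subgroups is an analogue of the fact that a subgroup of index prime to $p$ is splitting.

\begin{thm}\label{thm_index}
Let $G$ be any quasireductive supergroup and $K$ a subgroup such that $K_0$ is parabolic and $\operatorname{sdim}G/K=0$. Suppose that some $x\in\fg_\od$ has only simple zeros on $G/K$, and that their number is nonzero in $\kk$. Then $K$ is splitting.
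\end{thm}

For $GL(n|n)$ the relevant number is $n!$, so this would require $p>n$. We reach all odd primes by proving a version in which the zeros are counted with weights (Theorem \ref{thm_residue}). It takes the place of the Schwarz--Zaboronsky formula in \cite{SS1,SV}. For a holomorphic residue formula for odd vector fields, see \cite{ACR}.

\subsection{Localization}
The necessity of our conditions comes from two fixed point theorems. For $p>0$, a splitting subgroup contains a conjugate of $U$; this holds for every quasireductive $G$. Next, it contains a conjugate of the whole space $V_A$, and not just a conjugate of each of its elements. To prove this we apply the Duflo--Serganova construction to all elements of $V_A$ at once. The localization step is a non-affine version, in families, of the one in \cite{SS2}.

\subsection{Summary of sections}
Section 2 treats splitting subgroups in general. Section 3 proves the residue formula. Section 4 collects the facts we need about defect sets. In Section 5 we show that $S_A$ is splitting. Section 6 proves the converse and completes the proofs of Theorems \ref{thm_main} and \ref{thm_zero}.

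\section{Splitting subgroups}

\subsection{Preliminaries and notation}
Supergroups are affine and of finite type. Subgroups are closed, but need not be reduced or connected; parabolic subgroups are always smooth. Conjugation is by $G_0(\kk)$. We use Harish-Chandra pairs \cite{Ma}: a subgroup $K\sub G$ amounts to a subgroup scheme $K_0\sub G_0$ and a $K_0$-stable subspace $\fk_\od\sub\fg_\od$ with $[\fk_\od,\fk_\od]\sub\Lie K_0$. The category $\Rep G$ consists of all $G$-modules and even morphisms. For odd $x$ we write $x^2=\frac12[x,x]$. Our reference for algebraic groups is \cite{J}.

Restriction from $G$ to $G_0$ has the exact left adjoint $I_G(M)=\mathcal U(\fg)\otimes_{\mathcal U(\fg_\ev)}M$. Projection onto the top PBW degree gives by adjunction the standard isomorphism
\begin{equation}\label{eq_frob}
I_G(M)\cong\Ind_{G_0}^G(\Lambda^{\mathrm{top}}\fg_\od\otimes M).
\end{equation}
Since $G/G_0$ is a purely odd affine space, its de Rham complex is a Koszul complex. In any characteristic it is a resolution
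\begin{equation}\label{eq_koszul}
\kk\to\Omega_G^\bullet,\qquad \Omega^i_G=\Ind_{G_0}^GS^i(\fg_\od^*).
\end{equation}
Here $S^i(\fg_\od^*)$ is the space of ordinary polynomials of degree $i$ on $\fg_\od$, placed in parity $i$.

\subsection{Homogeneous spaces and induction}
Let $X=G/K$. By \cite{MZ,MaT,Br}, this is a superscheme with $X_0=G_0/K_0$, and $R^i\Ind_K^GM$ is the $i$th cohomology of the sheaf on $X$ associated with $M$. If $\JJ\sub\OO_X$ is the ideal generated by the odd functions, then
\[
\operatorname{gr}_\JJ\OO_X=\Lambda^\bullet\xi,\qquad \xi=G_0\times_{K_0}(\fg_\od/\fk_\od)^*.
\]
An element $x\in\fg_\od$ defines a section $s_x$ of $\xi^*$, and the vector field $x$ induces contraction with $s_x$ on $\Lambda^\bullet\xi$. The \emph{zeros} of $x$ are those of $s_x$, that is, the points $gK_0$ with $g^{-1}x\in\fk_\od$.

The scheme $X_0$ embeds equivariantly in the projectivization of a $G_0$-module. It therefore has a finite affine open cover stable under any given torus $T\sub G_0$. Write $\check C(X)$ for the alternating \v Cech complex of $\OO_X$. Both $T$ and the distribution algebra $\Dist G$ act on it. The \v Cech double complex of an injective resolution of the $K$-module $\kk$ shows that $\check C(X)\cong R\Ind_K^G\kk$ in the derived category of modules with these actions.

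\subsection{Homology of unipotent groups}
In this subsection $p>0$ and $U$ is any smooth connected unipotent group, with Frobenius kernels $U_r$. For a bounded complex $M$ of $\Dist U$-modules put
\[
H_j(U,M)=\operatorname{Tor}_j^{\Dist U}(\kk,M)=\varinjlim_r H_j(U_r,M).
\]
Call $M$ \emph{null} if these groups all vanish. Nullity passes to cones, retracts and filtered colimits.

\begin{lemma}\label{lem_null}
Let $Y$ be a locally closed $U$-stable subscheme of the projectivization of a finite-dimensional $U$-module. If $U$ fixes no point of $Y$, then $R\Gamma(Y,\FF)$ is null for every equivariant quasicoherent sheaf $\FF$.
\end{lemma}

\begin{proof}
First let $E/\kk$ be a field extension, and let $\varphi:U_E\to\mathbb G_a=\operatorname{Spec}E[t]$ be a surjective homomorphism with kernel $U'$. We claim that every equivariant $E[t]$-module is null. Such a module is induced from the unipotent group scheme $U'$, so it suffices to treat $E[t]$ itself. The image of $U_r$ in $\mathbb G_a$ is a Frobenius kernel, over which $E[t]$ is free. The Hochschild--Serre spectral sequence thus gives
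\[
H_j(U_r,E[t])=\big(H_j(U'_r,E)\otimes E[t]\big)_{U_r}.
\]
In the limit we obtain the $\Dist U_E$-coinvariants of $M\otimes E[t]$, where $M=\varinjlim H_j(U_r',E)$. This $M$ is a rational $U_E$-module, hence a union of iterated extensions of trivial modules. So it is enough that $E[t]$ have no coinvariants. This holds because $\Dist U_E$ maps onto $\Dist\mathbb G_a$ and $t^m=\partial^{(p^s)}t^{m+p^s}$ for $p^s>m$.

Now we prove the lemma. The sheaf $\FF$ is a union of coherent equivariant subsheaves. By d\'evissage and Noetherian induction we may assume that $Y$ is integral and that the lemma holds for sheaves supported on proper closed subsets. There is a nonempty $U$-stable affine open set $Y'$, since the homogeneous ideal of the boundary of $Y$ in its closure contains a nonzero invariant of positive degree. By induction $R\Gamma(Y,\FF)$ has the same homology as $\FF(Y')$.

Put $R=\kk[Y']^U$ and let $E$ be its field of fractions. Passing to the limit over principal open sets defined by elements of $R$, we may replace $\FF(Y')$ by $\FF(Y')\otimes_RE$. Since $U$ acts nontrivially on $Y'$, there is $t\in\kk[Y']\setminus R$ that is invariant modulo $R$. Then $u\mapsto ut-t$ defines a nonzero, hence surjective, homomorphism $U_E\to\mathbb G_a$, and the claim applies.
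\end{proof}

\subsection{Splitting subgroups}
The following extends the characterization given in \cite{SS1} for affine quotients over $\C$.

\begin{prop}\label{prop_equiv}
Consider the following conditions on a subgroup $K$ of a supergroup $G$.
\begin{enumerate}
\item The unit $\kk\to R\Ind_K^G\kk$ has a left inverse in $D^b(\Rep G)$.
\item Restriction $D^b(\Rep G)\to D^b(\Rep K)$ is faithful.
\item Restriction is injective on $\Ext^i_G(M,M')$ for all $i$ and all modules $M,M'$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)$. If $G$ is quasireductive, all three are equivalent.
\end{prop}

\begin{definition}
For an arbitrary supergroup $G$, we call $K$ \emph{splitting} if (1) holds.
\end{definition}

\begin{proof}[Proof of Proposition \ref{prop_equiv}]
If (1) holds, the tensor identity shows that $M'\to R\Ind_K^G\Res M'$ splits for every complex $M'$, and (2) follows by adjunction. Clearly (2) implies (3). Form a triangle
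\[
F\xrightarrow{\ \phi\ }\kk\to R\Ind_K^G\kk\to F[1].
\]
Condition (1) says that $\phi=0$. Evaluation at the identity splits the unit over $K$, so $\Res\phi=0$. Hence (2) implies (1).

Let $G$ be quasireductive. We claim that $\Ext^j_G(I,\kk)=0$ for injective $I$ and $j>0$. If $p=0$ or $G_0$ is a torus, then $I$ is projective by \eqref{eq_frob}. Otherwise, by \eqref{eq_koszul} and Frobenius reciprocity, it suffices to show that $\Ext^\bullet_{G_0}(M,\kk)=0$ for $M=\kk[G_0]$. By Kempf's theorem we may replace $G_0$ with a Borel subgroup $TU$. The Ext groups are then computed by the cobar complex $\Hom_T(M,\kk[U]^{\otimes\bullet})$. The weight spaces of $\kk[U]^{\otimes i}$ are finite-dimensional, so this complex is dual to the weight zero part of the bar complex $(\Dist U)^{\otimes\bullet}\otimes M$. The latter is acyclic by Lemma \ref{lem_null} with $Y=G_0$. This proves the claim.

The cohomology of $F$ lies in positive degrees, so $F$ is represented by a complex $I^1\to\dots\to I^{m-1}\to M$ with each $I^j$ injective. If (3) holds, the composite $M[-m]\to F\to\kk$ is zero. Then $\phi$ factors through $I^1\to\dots\to I^{m-1}$, and it vanishes by the claim.
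\end{proof}

\subsection{Sufficient criteria}

\begin{lemma}\label{lem_formal}
Let $K$ and $H$ be subgroups of $G$.
\begin{enumerate}
\item Let $K\sub H$. If $K$ is splitting in $G$, so is $H$. If $K$ is splitting in $H$ and $H$ in $G$, then $K$ is splitting in $G$.
\item If $K$ is normal and $G/K$ is diagonalizable, then $K$ is splitting.
\item If $G_0$ is smooth and connected, $K_0$ is parabolic and $\fk_\od=\fg_\od$, then $K$ is splitting.
\item Let $H\sub K$ be normal in $G$. If $K/H$ is splitting in $G/H$, then $K$ is splitting in $G$. The converse holds if $H$ is diagonalizable.
\item If $K$ is splitting in $G$ and $H/(H\cap K)=G/K$, then $H\cap K$ is splitting in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Proposition \ref{prop_equiv}(2). In (2), $R\Ind_K^G\kk$ is a sum of characters, and in (3) it equals $\kk$ by Kempf's theorem. For (4), inflate a left inverse of the unit, or conversely take its $H$-invariants. For (5), restrict it to $H$.
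\end{proof}

We will use parts (1) and (4) without further mention.

\subsection{Geometric criteria}
Part (2) below adapts the geometric criterion of \cite{SS1}. The equation $z^2=a^{[p]}$ is familiar from the support theory of Drupieski and Kujawa \cite{DK}.

\begin{thm}\label{thm_geom}
Let $K$ be a splitting subgroup of a quasireductive supergroup $G$.
\begin{enumerate}
\item If $p>0$, then $K_0$ contains a maximal smooth connected unipotent subgroup of $G_0$.
\item Let $z\in\fg_\od$. Suppose that $z^2=0$, or that $p>0$ and $z^2=a^{[p]}$ for some $a\in\fg_\ev$ commuting with $z$. Then $z$ is conjugate to an element of $\fk_\od$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that such a subgroup $U$ has no fixed point on $X_0$. By Lemma \ref{lem_null} every $R\Gamma(X_0,\Lambda^i\xi)$ is null. Then so are $\check C(X)$ and its retract $\kk$, which is absurd.

(2) In the second case the operator
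\[
\partial=\begin{pmatrix}z&a\\-a^{p-1}&-z\end{pmatrix}
\]
has square zero on $M\oplus M$ for each $\Dist G$-module $M$. Total homology with respect to $\partial$ is a functor on the bounded derived category, and it does not vanish on $\kk$.

Suppose that $z$ has no zeros. On any affine open subset of $X$ there is then an odd function $\theta$ with $z(\theta)\equiv1$ modulo $\JJ$. Put $\kappa=\operatorname{diag}(\theta,-\theta)$. Since $a$ preserves the $\JJ$-adic filtration, $\partial\kappa+\kappa\partial$ is the identity on the associated graded space, and so is invertible. Thus $\partial$ is exact on every term of $\check C(X)$, and $\kk$ cannot be a retract of this complex. If $z^2=0$, the same argument applies with $\partial=z$ and $\kappa=\theta$.
\end{proof}

\section{Residues on flag supervarieties}

\subsection{The residue formula}
In this section $G$ is quasireductive, $K_0$ is parabolic, and $X=G/K$ has dimension $(N|N)$. Let $\mathsf B$ be the Berezinian of the $K$-module $(\fg/\fk)^*$, placed in parity $N$. As a $K_0$-module it is $\Lambda^N(\fg_\ev/\fk_\ev)^*\otimes\Lambda^N(\fg_\od/\fk_\od)$. For $y\in\fk_\od$ put
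\[
\Jac(y)=\det\big(\ad y:\fg_\ev/\fk_\ev\to\fg_\od/\fk_\od\big)\in\mathsf B.
\]
This is a $K_0$-equivariant polynomial map, homogeneous of degree $N$. At a zero $gK_0$ of $x\in\fg_\od$, the derivative of $s_x$ is $\ad(g^{-1}x)$. The zero is \emph{simple} if $\Jac(g^{-1}x)\neq0$.

\begin{thm}\label{thm_residue}
Let $f:\fk_\od\to\mathsf B$ be a $K_0$-equivariant polynomial map, homogeneous of degree $N$. Suppose that $x\in\fg_\od$ has only simple zeros and that
\[
\sum_{gK_0\text{ a zero of }x}\frac{f(g^{-1}x)}{\Jac(g^{-1}x)}\neq0.
\]
Then $K$ is splitting in $G$.
\end{thm}

Theorem \ref{thm_index} is the case $f=\Jac$.

\subsection{The trace}
Let $\BB$ be the sheaf on $X$ associated with $\mathsf B$, and let $\BB_0=\BB/\JJ\BB$. Then $\JJ^N\BB=\Lambda^N\xi\otimes\BB_0$ is the canonical bundle $\omega$ of $X_0$.

\begin{lemma}\label{lem_trace}
If $G_0\cdot\fk_\od$ spans $\fg_\od$, then $\kk=H^N(X_0,\omega)\to H^N(X,\BB)$ is an isomorphism.
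\end{lemma}

\begin{proof}
A global section of $\Lambda^i\xi$ is an element of $\Lambda^i\fg_\od^*$ killed by contraction with all of $G_0\cdot\fk_\od$. It is therefore zero if $i>0$. By Serre duality $H^N(X_0,\Lambda^j\xi\otimes\BB_0)=0$ for $j<N$, so our map is onto. It remains to show that $H^N(X,\BB)\neq0$.

By \eqref{eq_frob} and transitivity of induction, every $K_0$-module $M$ satisfies
\[
R^N\Ind_K^G\,I_K(M)\cong I_G\big(H^N(X_0,\Lambda^N\xi\otimes M)\big).
\]
Apply the right exact functor $R^N\Ind_K^G$ to the presentation $I_K(\fk_\od\otimes\mathsf B)\to I_K(\mathsf B)\to\mathsf B\to0$. We obtain an exact sequence
\[
I_G(E)\to I_G(\kk)\to H^N(X,\BB)\to0,
\]
where the $G_0$-module $E$ is purely odd. The composite of the first map with the counit $I_G(\kk)\to\kk$ is adjoint to an even map $E\to\kk$, so it is zero. Hence $H^N(X,\BB)$ maps onto $\kk$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_residue}}
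There is at least one simple zero, so $[\fg_\ev,y]+\fk_\od=\fg_\od$ for some $y\in\fk_\od$. Thus Lemma \ref{lem_trace} applies.

We have $(\Omega^i_K\otimes\mathsf B)^K=(S^i(\fk_\od^*)\otimes\mathsf B)^{K_0}$, which lies in parity $i+N$. So $f$ is an invariant element of $\Omega_K^N\otimes\mathsf B$, and $df=0$ by parity. It defines a morphism $\kk\to\mathsf B[N]$ in $D^b(\Rep K)$. Inducing it, and projecting onto the top cohomology, we get morphisms
\[
\kk\to R\Ind_K^G\kk\to R\Ind_K^G\mathsf B[N]\to H^N(X,\BB)
\]
in $D^b(\Rep G)$. The target is one-dimensional. It is therefore enough to prove that the image $[f]$ of $1$ equals the sum in the theorem, up to sign.

The complex of sheaves associated with $\Omega_K^\bullet$ is the relative de Rham complex $\Omega^\bullet$ of $X'=G/K_0$ over $X$. The class $[f]$ is represented by the global section $f$ of $\Omega^N\otimes\BB$. Filter $\Omega^\bullet$ by $F^j=\sum_i\JJ_{X'}^{\,j-i}\Omega^i$, and put $\eta=G_0\times_{K_0}\fk_\od^*$. Then $F^j/F^{j+1}$ is the Koszul complex on $X_0$
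\[
\mathcal C_j:\qquad\Lambda^j\fg_\od^*\otimes\OO_{X_0}\xrightarrow{\ \delta\ }\Lambda^{j-1}\fg_\od^*\otimes\eta\xrightarrow{\ \delta\ }\dots\xrightarrow{\ \delta\ }S^j\eta,
\]
where $\delta$ is contraction with the tautological vector. This complex resolves $\Lambda^j\xi$, so it is exact for $j>N$. Hence the maps $\JJ^N\to F^N\to\mathcal C_N$ are quasi-isomorphisms. Since $f$ is a section of $F^N\otimes\BB$, we conclude that $[f]$ is the class of $f$ in
\[
\mathbb H^N(X_0,\mathcal C_N\otimes\BB_0)=H^N(X_0,\omega).
\]

To compute it, regrade $\mathcal C=\bigoplus_{j\leq N}\mathcal C_j$ so that $\Lambda^a\fg_\od^*\otimes S^b\eta$ lies in degree $-a$. Give $\mathcal C$ the differential $\delta-\iota_x$, where $\iota_x$ is contraction with $x$. The inclusion $(\Lambda^\bullet\xi,-\iota_x)\to\mathcal C$ is a quasi-isomorphism, as one sees from the filtration by $j$. Its source is the Koszul resolution of $\OO_Z$, where $Z$ is the reduced finite zero scheme of $s_x$. The augmentation extends to a map of complexes $\mathcal C\to\OO_Z$, which evaluates $S^b\eta$ at $x$.

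Projection onto $j=N$ maps $\mathcal C$ to a resolution of $\Lambda^N\xi[N]$, and on $\Lambda^\bullet\xi$ it is the projection onto the last term. Now $f$ is a global section of $\mathcal C\otimes\BB_0$ in degree $0$. Comparing its images under the two maps, we see that $[f]$ is the image of the collection $(f(g^{-1}x))_{gK_0\in Z}$ under the connecting map
\[
H^0(Z,\omega\otimes\Lambda^N\xi^*)\to H^N(X_0,\omega)=\kk
\]
of the Koszul resolution. Up to a sign depending only on $N$, this map is the sum of the Grothendieck residues \cite[III.9]{H}. At a simple zero the residue is given by division by the Jacobian determinant. This proves the theorem.\qed

\section{Defect subgroups}

From now on $G$ is one of the supergroups of Section \ref{sec_main}, with $p\neq3$ for $G(3)$ and $F(4)$. For the exceptional supergroups in positive characteristic see \cite{FG}. We take $(G_0,\fg_\od)$ to be
\[
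(SL_2^3,\ (\kk^2)^{\otimes3}),\qquad(G_2\times SL_2,\ \kk^7\otimes\kk^2),\qquad(Spin_7\times SL_2,\ \kk^8\otimes\kk^2),
\]
with the usual brackets and $a\in\kk\setminus\{0,-1\}$. For $P(n)$ we have $G_0=GL_n$ and $\fg_\od=S^2\kk^n\oplus\Lambda^2(\kk^n)^*$. Roots are characters of $T$, and orthogonality refers to the root system in characteristic zero. Let $W$ be the Weyl group of $G_0$. For a real cocharacter $\lambda$, let $P_\lambda$ be the parabolic subgroup whose weights are those on which $\lambda\geq0$.

\subsection{Centralizers}
Fix a defect set $A$, and write $A^\circ=A\cap(-A)$, $V=V_A$ and $\fs=[V,V]\sub\ft$. Let $\fc$ be the centralizer of $\fs$ in $\fg$. We say that $G$ has \emph{odd core} if $G=SOSp(2d+1|2n)$ with $r=n-d>0$.

\begin{lemma}\label{lem_cent}
All defect sets are $W$-conjugate. Moreover:
\begin{enumerate}
\item $\fc=\Lie C$, where $C$ is the Levi subgroup of some $P_{\lambda_0}$;
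\item $V$ has a basis of eigenvectors for $C_0$;
\item $\fc_\od=V$, unless $G$ has odd core, in which case $C=GL(1|1)^d\times SOSp(1|2r)$;
\item if $A'$ is a defect set and $A'^\circ$ consists of weights of $\fc$, then $A'=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q(n)$ we have $\fs=\ft$ and $C=Q(1)^n$. Otherwise write $A^\circ=\{\pm\alpha_1,\dots,\pm\alpha_d\}$, so that $\fs$ is spanned by generators $h_i$ of $[\fg_{\alpha_i},\fg_{-\alpha_i}]$.

For $GL$ and $SOSp$, orthogonality forces the $\alpha_i$ to involve distinct $\epsilon$'s and distinct $\delta$'s. Up to $W$ we then have $\alpha_i=\epsilon_i-\delta_i$, and we take $h_i$ to be $1$ on $\epsilon_i,\delta_i$ and $0$ on the other coordinates. For $P(n)$ we take $h_i=E_{a_ia_i}-E_{b_ib_i}$. In these cases each root takes an integer value in $[-2,2]$ on each $h_i$, so $\fc$ has the same roots as in characteristic zero. Thus $C$ is the product of $GL(1|1)^d$ with $GL(|m-n|)$, $SOSp(m-2d|2n-2d)$ or $P(n-2d)$ respectively.

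In the exceptional cases $d=1$, and $W$ is transitive on isotropic roots. For $D(2,1;a)$ the roots other than $\pm\alpha_1$ take the values $\pm2,\pm2a,\pm2(1+a)$ on a suitable $h_1$. For $G(3)$ and $F(4)$ the values are integers in $[-4,4]$. Again $\fc$ has the same roots as in characteristic zero. They are $\pm\alpha_1$ together with an even system of type $\emptyset$, $A_1$ or $A_2$, strongly orthogonal to $\alpha_1$. All the assertions can be read off from these descriptions.
\end{proof}

Call $x\in V$ \emph{generic} if all its coordinates in a weight basis are nonzero and $\ad x^2$ is invertible on $\fg/\fc$. Such elements are dense, since $\fs$ is spanned by squares.

\subsection{Adapted defect sets}

\begin{lemma}\label{lem_uncross}
The number of adapted defect sets is the one in Theorem \ref{thm_main}. If a $U$-stable subspace $E\sub\fg_\od$ contains $V_A$, then it contains $V_{A'}$ for some adapted $A'$. For $SOSp$ one may take $A'$ to involve the same $\delta_j$ as $A$.
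\end{lemma}

\begin{proof}
There is nothing to prove for $Q(n)$. For weights of a $G_0$-module, write $\gamma\preceq\gamma'$ if $\gamma'$ is reached from $\gamma$ by adding roots of $U$ one at a time without leaving the set of weights. The weights of $\fg_\od$ have multiplicity one, and their strings under an even root have length at most three. Since $p\neq2$, each string spans an irreducible $SL_2$-module. So if $E\supseteq\fg_\gamma$ and $\gamma\preceq\gamma'$, then $E\supseteq\fg_{\gamma'}$.

Let $G$ be basic, and write $A=\{\pm(\mu_i-\delta_{b_i})\}$ with $b_1<\dots<b_d$. For $GL$ the $\mu_i$ are among the $\epsilon_a$. Otherwise $\fg_\od=E'\otimes\kk^{2n}$, with $n=1$ in the exceptional cases, and the $\mu_i$ are nonzero weights of $E'$. Call such a weight \emph{admissible} if some strictly dominant cocharacter is positive on it. The admissible weights are:
\begin{itemize}
\item the $\epsilon_a$ for $GL$ and $SOSp$, together with $-\epsilon_l$ for $SOSp(2l|2n)$;
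\item all but the lowest of the four weights for $D(2,1;a)$;
\item the three positive weights for $G(3)$;
\item all but the lowest three of the eight weights for $F(4)$.
\end{itemize}
The set $A$ is adapted exactly when all $\mu_i$ are admissible and $\mu_1\succ\dots\succ\mu_d$. This gives the count.

If $\mu$ is not admissible, then $-\mu$ is admissible and $\mu\preceq-\mu$. Both roots $\pm(-\mu-\delta_b)$ then lie above $\mu-\delta_b$, so we may replace $\mu$ by $-\mu$. Once all $\mu_i$ are admissible, they are totally ordered. Suppose $\mu\succ\mu'$ and $b>b'$, and that $A$ contains $\pm(\mu-\delta_b)$ and $\pm(\mu'-\delta_{b'})$. Then $\mu-\delta_{b'}$ and $\mu'-\delta_b$ lie above $\mu'-\delta_{b'}$, and their negatives lie above $\delta_b-\mu$. So we may exchange $\mu$ and $\mu'$. Finitely many exchanges make $A$ adapted.

For $P(n)$, the set $A$ is adapted exactly when its pairs are nested and the unpaired index $j$, if there is one, is smaller than every $b_i$. This gives the count. The root $\epsilon_a+\epsilon_b$ goes up when its indices decrease, and $-\epsilon_a-\epsilon_b$ goes up when they increase. So for $a<b<c<e$ we may replace the pairs $\{a,b\},\{c,e\}$, or the pairs $\{a,c\},\{b,e\}$, by $\{a,e\},\{b,c\}$. If $a<b<j$, we may replace the pair $\{a,b\}$ by $\{a,j\}$ and leave $b$ unpaired. Each move increases $\sum(b_i-a_i)^2$, so we end at an adapted set.
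\end{proof}

\section{Construction of splitting subgroups}

\subsection{The parabolic attached to the centralizer}

\begin{lemma}\label{lem_zeros}
Let $M\supseteq T$ be a Levi subgroup of $G$ whose weights include $A^\circ$, and let $P\sub M$ be a parabolic subgroup with Levi factor $M\cap C$. Let $x$ be the component in $V\cap\fm$ of a generic element of $V$. Then $\operatorname{sdim}M/P=0$. The zeros of $x$ on $M/P$ are all simple, and they are the points $wP_0$ with $w$ in the Weyl group of $M_0$ and $wA=A$.
\end{lemma}

\begin{proof}
Passing to the component in $\fm$ does not change the square. So $\ad x$ is invertible on $\fm/\fp$, which gives the first claim.

A zero of $x$ is a zero of $x^2\in\ft$. By the Bruhat decomposition it has the form $cwP_0$ with $c\in(M\cap C)_0$. The element $c^{-1}x\in w\fp$ has a nonzero component in each weight of $A^\circ$. Since $A^\circ=-A^\circ$, the set $w^{-1}A^\circ$ consists of weights of the Levi factor, and $wA=A$ by Lemma \ref{lem_cent}(4). Such a $w$ normalizes $M\cap C$, so $cwP_0=wP_0$. Conversely, if $wA=A$, then $w^{-1}x$ is an element of the same kind as $x$, so $wP_0$ is a simple zero.
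\end{proof}

\begin{prop}\label{prop_Pc}
The parabolic subgroup $P=P_{\lambda_0}$ with Levi factor $C$ is splitting in $G$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_zeros}, the zeros of a generic $x\in V$ are simple and are indexed by $\Gamma=W_A/W_C$. Here $W_A$ is the stabilizer of $A$ and $W_C$ is the Weyl group of $C_0$. In the exceptional cases $W_C$ is the stabilizer of $\alpha_1$, so $|\Gamma|\leq2$ and Theorem \ref{thm_index} applies.

In the other cases we define $P_0$-invariant polynomials $t_1,\dots,t_e$ on $\fp_\od$. Let $\bar y$ be the component of $y\in\fp_\od$ in $V$. For $Q(n)$, let $e=n$ and let the $t_i(y)$ be the entries of $\bar y$. Otherwise let $e=d$ and write $\bar y^2=\sum t_i(y)h_i$. Then $t_i$ is a nonzero multiple of the product of the coordinates along $\fg_{\alpha_i}$ and $\fg_{-\alpha_i}$. Put $\sigma_i=t_i$ for $GL$ and $Q(n)$, and $\sigma_i=t_i^2$ for $SOSp$ and $P(n)$. The group $\Gamma$ permutes the $\sigma_i$ through a surjection onto the symmetric group $\Sigma_e$, whose kernel is a $2$-group.

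We claim that $\Delta=\prod_{i<j}(\sigma_i-\sigma_j)$ divides $\Jac$. Filter $\fg/\fp$ by the values of $\lambda_0$. Then $\Jac(y)$ is the product of the determinants of the image of $y$ in $\fc_\od$ on the weight spaces of the central torus of $C$. For $Q(n)$ this gives $\Jac=\pm\Delta$.

In the remaining cases there is, for each $i<j$, a weight space of dimension $(2|2)$ on which $y^2$ acts by $\pm(t_i-t_j)$. The two determinants of $y$ on it, from even to odd and from odd to even, are quadratic polynomials with product $(t_i-t_j)^2$. As $t_i-t_j$ is an irreducible quadric, both are scalar multiples of it. For $SOSp$ and $P(n)$ another weight space contributes $t_i+t_j$ in the same way. This proves the claim.

Now take
\[
f=\frac{\Jac}{\Delta}\prod_{i=1}^e\sigma_i^{\,e-i}.
\]
It is $P_0$-equivariant and has the same degree as $\Jac$. By Vandermonde's formula, the sum over $\Sigma_e$ of the translates of $\prod\sigma_i^{e-i}/\Delta$ is $1$. The sum in Theorem \ref{thm_residue} is therefore $|\Gamma|/e!$, which is a power of $2$.
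\end{proof}

The monomial in this proof is the one that shows that $GL_n$ has no torsion primes; compare \cite{De}.

\subsection{The case of $SOSp(1|2r)$}

\begin{lemma}\label{lem_osp1}
In $SOSp(1|2r)$, the subgroup generated by $B_0$ and $\fg_{\delta_1}$ is splitting. If $p>2r$, then $B_0$ itself is splitting.
\end{lemma}

\begin{proof}
Let $\fk_\od=\fg_{\delta_1}$, and let $K_0$ be the stabilizer of this line in $Sp(2r)$. Then $G/K$ has dimension $(2r-1|2r-1)$, and $G_0/K_0=\mathbb P(\fg_\od)$. A nonzero odd element has exactly one zero, which is simple. The first assertion follows from Theorem \ref{thm_index} and Lemma \ref{lem_formal}(3).

For the second it suffices to show that $G_0$ is splitting. Identify $G/G_0$ with a component of the supersphere $z^2+2q=1$ in $\kk^{1|2r}$, where $q=\sum_{i\leq r}\theta_i\theta_{i+r}$. Its functions are the polynomials in the $\theta_i$, and $\fg_\od$ acts by the vector fields $z\,\partial/\partial\theta_i$. The functional sending $F$ to the top coefficient of $z^{-1}F$ is therefore $G$-invariant. Since $z^{-1}=\sum_{j\leq r}(2j-1)!!\,q^j/j!$, its value on $1$ is $\pm(2r-1)!!$, which is nonzero for $p>2r$.
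\end{proof}

\subsection{Wall crossing}
Let $\fa_A$ be the convex cone of real cocharacters that are nonnegative on $A$. It is the annihilator of $A^\circ$, or a half of it for $P(2d+1)$. The root hyperplanes not containing $\fa_A$ cut it into open chambers. The only weights of $\fg$ in the span of $A^\circ$ are those in $A^\circ\cup\{0\}$. So for $\lambda$ in a chamber, $(P_\lambda)_0$ is a Borel subgroup, and the Levi factor $L$ of $P_\lambda$ has even part $T$ and odd weights $A^\circ$.

\begin{prop}\label{prop_chambers}
For $\lambda$ in any chamber of $\fa_A$, the subgroup $P_\lambda$ is splitting in $G$.
\end{prop}

\begin{proof}
If $\lambda$ is close to $\lambda_0$, then $P_\lambda$ is the preimage in $P_{\lambda_0}$ of $P_\lambda\cap C$. The latter is splitting in $C$ by Lemma \ref{lem_formal}(3), or by Lemma \ref{lem_osp1} if $G$ has odd core. So Proposition \ref{prop_Pc} settles one chamber.

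Let $\mu$ be a general point of the wall between two adjacent chambers, and let $\lambda$ lie in either of them. It suffices to show that $P_\lambda$ is splitting in $P_\mu$, for then $P_\lambda$ is splitting in $G$ if and only if $P_\mu$ is. Let $M$ be the Levi factor of $P_\mu$. Its roots are those in $\mathbb RA^\circ+\mathbb R\beta$ for some root $\beta\notin A^\circ$. We show that $P_\lambda\cap M$ is splitting in $M$.

Suppose $\lambda_0(\beta)=0$, so that $M\sub C$. Then $M/(P_\lambda\cap M)$ is either $\mathbb P^1$ or the flag supervariety of a direct factor $SOSp(1|2)$ of $M$. We conclude by Lemma \ref{lem_formal}(3) or Lemma \ref{lem_osp1}.

Suppose $\lambda_0(\beta)\neq0$. Then $M\cap C=L$, and Lemma \ref{lem_zeros} applies. An element $w$ of the Weyl group of $M_0$ with $wA=A$ acts by $\pm1$ on the line $(\mathbb RA^\circ+\mathbb R\beta)/\mathbb RA^\circ$. If it acts by $1$, it preserves the positive system of $M_0$ defined by $\lambda$, so $w=1$. Hence there are one or two zeros, and Theorem \ref{thm_index} applies.
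\end{proof}

\subsection{The subgroups $S_A$}

\begin{thm}\label{thm_exist}
If $p>0$ and $A$ is adapted, then $S_A$ is splitting in $G$.
\end{thm}

\begin{proof}
The torus $T$ normalizes $S_A$, so by Lemma \ref{lem_formal}(2) it suffices to treat $TS_A$. We begin with an observation. Let $\lambda\in\fa_A$ be dominant, and consider the sum of the root spaces outside $\fc$ on which $\lambda$ is positive. A generic $x\in V$ acts invertibly on this sum, and its even part lies in $\Lie U$. Hence the whole sum lies in the subalgebra generated by $\Lie U$ and $V$.

Choose a strictly dominant $\lambda$ in a chamber of $\fa_A$. If $\fc_\od=V$, the observation gives $TS_A=P_\lambda$, and Proposition \ref{prop_chambers} applies.

Now let $G$ have odd core, so that $A=\{\pm(\epsilon_i-\delta_{b_i})\}$ with $b_1<\dots<b_d$. Suppose first that $b_i=i$ for all $i$. Take $\lambda_0$ dominant. By the observation, the group generated by $B_0$ and $V$ contains the unipotent radical of $P_{\lambda_0}$. It also contains the factor $GL(1|1)^d$ of $C$. By Proposition \ref{prop_Pc} and Lemma \ref{lem_osp1}, this group is splitting when $p>2r$. For every $p$, the same results show that the group $H^+$ obtained from it by adding $\fg_{\delta_{d+1}}$ is splitting. This settles the first case.

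In the remaining case $b=b_d>d$. Consider the parabolic subgroup containing $B_0$ with Levi factor $GL(d|b)\times SOSp(1|2n-2b)$. Put $B'=B_0\cap Sp(2n-2b)$, and let $H'\sub H$ be the preimages in this parabolic of
\[
\big(P_\lambda\cap GL(d|b)\big)\times B'\ \sub\ GL(d|b)\times B'.
\]
The group $H$ contains $H^+$, so it is splitting in $G$. By Proposition \ref{prop_chambers} for $GL(d|b)$, the group $H'$ is splitting in $H$.

Finally, $H'\sub TS_A$. Indeed $H'_0=B_0$, and every odd root of $H'$ outside $A$ is positive on $\lambda$. Those that are roots of $\fc$ have the form $\delta_j$ with $j<b$, and they lie above $\delta_b$, which is not a root of $\fc$.
\end{proof}

\section{Minimal splitting subgroups}

\subsection{Localization}
Let $S\sub T$ be the intersection of the kernels of the characters whose differentials vanish on $\fs$. It is a diagonalizable group scheme, and $M^S=M^\fs$ for every $T$-module $M$. For $X=G/K$, the fixed scheme $Y_0=X_0^S$ is smooth and $C_0$-stable.

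\begin{thm}\label{thm_fixed}
Let $K$ be splitting, and suppose that $Y_0$ is a finite union of closed $C_0$-orbits. Then there is a point $y\in Y_0$ whose stabilizer $\fg_y$ contains $V$.
\end{thm}

\begin{proof}
Let $Y$ be the disjoint union of the supervarieties $C/C_y$, with one $y$ from each orbit in $Y_0$. Its underlying variety is $Y_0$, and $T_yY=(T_yX)^S$. Let $x_j$ be a basis of $V$ on which $C_0$ acts by characters $\chi_j$, and let $u_j\in\kk[V]$ be the dual coordinates. Here $\kk[V]$ is an ordinary polynomial ring.

\emph{Step 1: the complexes.} For a bounded complex $M$ of $(\fc,T)$-modules, the operator $\sum u_jx_j$ has square zero on $M^S\otimes\kk[V]$. Let $\Phi(M)$ be the resulting total complex, graded by the sum of the cohomological and polynomial degrees. The functor $\Phi$ preserves quasi-isomorphisms. If $Z$ is $X$ or a union of components of $Y$, write $H(Z)$ for the cohomology of $\Phi(\check C(Z))$. Since $K$ is splitting, there is a $\kk[V]$-linear map
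\[
\tau:H(X)\to\kk[V],\qquad\tau(1)=1,
\]
preserving degrees and $T$-weights.

Filter $\Phi(\check C(Z))$ by the subcomplexes $F^i=\sum_b\JJ^{i-b}\otimes\kk[V]_b$. Let $\Kos_Z$ be the Koszul complex on $Z_0\times V$ of the section $(y,v)\mapsto s_v(y)$. The associated graded complex is the $S$-invariant part of the \v Cech complex of $\Kos_Z$. In total degree $m$ the jumps of the filtration lie in $[m-e,m+e]$, with $e$ independent of $m$. This has the following consequence.

\smallskip\noindent$(*)$ \emph{Let $q$ be a homogeneous polynomial in the $u_j$ whose coefficients are even functions on $Z$ killed by $V$. If $q$ vanishes on the supports of the cohomology sheaves of $\Kos_Z$, then a power of $q$ kills $H(Z)$.}\smallskip

Indeed, these sheaves are coherent, so some power of $q$ kills the cohomology of the graded complex. On $H(Z)$ this power raises $i-m$ by at least one, so it is nilpotent. For $q\in\kk[V]$ the same reasoning applies to the cone of restriction from $X$ to $Y$.

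\emph{Step 2: restriction to $Y$.} Embed $X_0$ equivariantly in some $\mathbb P(E)$. Consider the weights of $\fg$ and the differences of weights of $E$. Let $V'\sub V$ be the dense open set of $v$ such that $d\chi(v^2)\neq0$ for each of these characters $\chi$ that is nontrivial on $S$. We claim that $\Kos_X\to\Kos_Y$ is a quasi-isomorphism over $V'$.

Both complexes are exact where $s_v(y)\neq0$. Suppose that $s_v(y)=0$ with $v\in V'$. Then $v^2$ vanishes at $y$, so $y\in Y_0$. The element $v$ acts on $T_yX/T_yY$ with invertible square. Hence the derivative of $s_v$ maps the even normal space of $Y$ isomorphically onto the odd one. Near $y$, choose a decomposition of $\xi^*$ that extends its decomposition over $Y_0$ into the invariant part and the nontrivial $S$-weights. The second component of the section vanishes on $Y_0\times V$. By what we have just shown, near $(y,v)$ it is a regular sequence generating the ideal of $Y_0\times V$. The claim follows.

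By $(*)$, the kernel and cokernel of $H(X)\to H(Y)$ are killed by a nonzero $q\in\kk[V]$, which we may take to be a homogeneous $T$-eigenvector. For $m\in H(Y)$, lift $qm$ to $m'\in H(X)$ and put $\tau'(m)=\tau(m')$. This is well defined because $\kk[V]$ is a domain. The map $\tau'$ is $\kk[V]$-linear, shifts degrees and weights by constants, and satisfies $\tau'(1)=q$. So it is nonzero on $H(Z)$ for some component $Z=C/C_y$.

\emph{Step 3: the stabilizer of $y$.} Suppose that $V\not\sub\fg_y$. The annihilator of $V\cap\fg_y$ in $V^*$ is a nonzero $(C_y)_0$-submodule of a sum of characters. So it contains a nonzero form $\sum_{j\in J}a_ju_j$ such that all $\chi_j$ with $j\in J$ agree on $(C_y)_0$. Fix $j_0\in J$ and put $\psi_j=\chi_{j_0}/\chi_j$. Let $\Psi$ be the free abelian group generated by these characters.

By Lemma \ref{lem_cent}(3), $[\fc_\od,\fc_\od]$ centralizes $V$. So each $\psi\in\Psi$ extends to a character of $C$, which is trivial on $C_y$. It therefore defines a function on $Z$ killed by $V$, and $H(Z)$ becomes a module over the domain $R=\kk[\Psi]\otimes\kk[V]$. If $s_v(cy)=0$ with $c\in C_0$, then $c^{-1}v\in\fg_y$. Thus the nonzero element
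\[
\rho=\sum_{j\in J}a_j\psi_ju_j\in R
\]
vanishes on the zero set of our section. By $(*)$, a power of $\rho$ kills $H(Z)$.

Let $m\in H(Z)$ be homogeneous for both gradings. The polynomials $\tau'(\psi m)$, for $\psi\in\Psi$, have the same degree and distinct $T$-weights. So almost all of them are zero, and we may define
\[
\widetilde\tau:H(Z)\to R,\qquad\widetilde\tau(m)=\sum_{\psi\in\Psi}\psi^{-1}\otimes\tau'(\psi m).
\]
This map is $R$-linear and nonzero. That is impossible, since $H(Z)$ is a torsion module and $R$ is a domain.
\end{proof}

\subsection{Stabilizers of $U$-stable subspaces}
The hypothesis on $Y_0$ can fail when $K_0$ is not reduced. The next lemma lets us enlarge $K_0$ so that it holds.

\begin{lemma}\label{lem_stab}
Let $G\neq Q(n)$, and let $p$ be as in Theorem \ref{thm_main}. Let $E\sub\fg_\od$ be a $U$-stable subspace, with scheme-theoretic stabilizer $H\sub G_0$. Then there is a parabolic subgroup $P_0\supseteq B_0$ with $P_0'\sub H\sub P_0$, where $P_0'$ is generated by the root subgroups of $P_0$.
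\end{lemma}

\begin{proof}
For a positive even root $\beta$, let $e_\beta,h_\beta,f_\beta$ be the usual triple. Put $\fh=\Lie H$. Let $I$ be the set of simple roots with $f_\beta\in\fh$, and let $P_0$ be the corresponding parabolic subgroup, with Lie algebra $\fp$. Each coroot takes values in $[-2,2]$ on the weights of $\fg_\od$. So the root subgroup of $-\beta$ acts on $\fg_\od$ by $1+tf_\beta+t^2f_\beta^2/2$. It follows that $P_0'\sub H$.

The $U$-invariants of $\fg_\ev/\fp$ are spanned by the $f_\beta$ with $\beta\notin I$ simple. To see this, let $\gamma$ be a non-simple positive root outside the Levi factor. It is a sum of two positive roots, at least one of which is outside the Levi factor. The corresponding structure constant is $\pm1$ or $\pm2$, or possibly $\pm3$ in type $G_2$, and so is nonzero in $\kk$. Hence $f_\gamma$ is not invariant.

Suppose that $\fh\not\sub\fp$. Taking a nonzero invariant in $(\fh+\fp)/\fp$, we find an element
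\[
y=z+\sum_{\beta\in J}a_\beta f_\beta\in\fh.
\]
Here $z\in\ft$, the set $J$ of simple roots is nonempty and disjoint from $I$, and all $a_\beta\neq0$. Bracketing with $e_\beta$ shows that $h_\beta\in\fh$ for $\beta\in J$. Decompose $y$ into simultaneous eigenvectors of these $h_\beta$. The weight of each $f_\beta$ with $\beta\in J$ is nonzero. Two such vectors $f_\beta$ and $f_\gamma$ have the same weight only if both Cartan integers are congruent to $2$ modulo $p$. This forces $p=3$ and $\{\beta,\gamma\}$ to be of type $A_2$. No three can have the same weight, as the Dynkin diagram has no triangles.

Since no $f_\beta$ with $\beta\in J$ lies in $\fh$, we conclude that $p=3$ and $f=a_\beta f_\beta+a_\gamma f_\gamma\in\fh$ for such a pair. Thus $G$ is $GL$ or $SOSp$. As a module over the corresponding $\mathfrak{sl}_3$, the space $\fg_\od$ is a direct sum of copies of $\kk$, $\kk^3$ and $(\kk^3)^*$. These remain irreducible over the subalgebra generated by $e_\beta,e_\gamma,f$. They remain non-isomorphic because this subalgebra contains the identity matrix. Hence $E$ is an $\mathfrak{sl}_3$-submodule and $f_\beta\in\fh$, a contradiction.

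So $\fh\sub\fp$. As $\fh$ contains all root spaces of $\fp$, it is $T$-stable, and hence $P_0$-stable. Its scheme-theoretic stabilizer $H'\sub G_0$ contains both $H$ and $P_0$. If $\Lie H'\neq\fp$, then $\Lie H'$ contains some $f_\beta$ with $\beta\notin I$ simple. This would give $-2f_\beta=[f_\beta,[f_\beta,e_\beta]]\in\fh$, which is false. Therefore $H'$ is smooth and equal to $P_0$, and $H\sub P_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Every subgroup containing a conjugate of $S_A$, with $A$ adapted, is splitting by Theorem \ref{thm_exist}. Conversely, let $K$ be splitting. By Theorem \ref{thm_geom}(1) we may assume that $U\sub K$.

\emph{The case $G\neq Q(n)$.} Apply Lemma \ref{lem_stab} to $E=\fk_\od$. The pair $(H,\fk_\od)$ defines a subgroup containing $K$, so it is splitting. Let $X$ be its quotient. The fixed locus $(G_0/P_0)^S$ is the union of the closed orbits $C_0wP_0/P_0$, with $w\in W$. Since $P_0=TH$, the preimage of each of them in $X_0=G_0/H$ is the single orbit $C_0wH/H$. So $Y_0$ is a finite union of closed orbits of this form. Theorem \ref{thm_fixed} now gives $V\sub w\fk_\od$ for some $w\in W$.

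Replacing $A$ by $w^{-1}A$, we have $V_A\sub\fk_\od$. By Lemma \ref{lem_uncross} we may take $A$ adapted. Then $S_A\sub K$, except possibly when $G$ has odd core and $p<2r$.

In that case we first show that $\fk_\od$ is $T$-stable. Since $\fs\sub\fh$, we have $\fk_\od=(\fk_\od\cap\fc)\oplus[\fs,\fk_\od]$. A generic element of $V$ acts invertibly on $[\fs,\fg]$, so the second summand equals $[V,[\fs,\fh]]$, which is $T$-stable. The first summand is the sum of $V$ and a subspace of the odd part $\kk^{2r}$ of $\mathfrak{osp}(1|2r)$. That subspace is stable under $U\cap Sp(2r)$, so it belongs to the standard flag and is $T$-stable as well.

Let $a$ be a regular nilpotent element of $\mathfrak{sp}(p+1)\sub\mathfrak{sp}(2r)$. Then $a^{[p]}$ has rank one, and its image is killed by $a$. So $a^{[p]}=y^2$ for some nonzero $y\in\kk^{2r}$ with $[a,y]=0$. Take $x\in V$ generic and in the set $V'$ of the proof of Theorem \ref{thm_fixed}. Since $h_i^{[p]}=h_i$, there is $a'\in\fs$ with $a'^{[p]}=x^2$. Then $z=x+y$ commutes with $a+a'$, and $z^2=(a+a')^{[p]}$.

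By Theorem \ref{thm_geom}(2), $z$ has a zero on $X_0$. The element $(z^2)^{[p]}=(x^2)^{[p]}$ vanishes there too, so this zero lies in $Y_0$. Thus $c^{-1}z\in w\fk_\od$ for some $c\in C_0$ and $w\in W$. Put $A'=w^{-1}A$. By $T$-stability, $\fk_\od$ contains $V_{A'}$ and one of the spaces $\fg_{\pm\delta_i}$ with $\delta_i$ not occurring in $A'$. By $U$-stability it contains $\fg_{\delta_j}$ for the least such index $j$. Lemma \ref{lem_uncross} replaces $A'$ by an adapted set $A''$ with the same $j$, and then $S_{A''}\sub K$.

\emph{The case $G=Q(n)$.} Identify both $\fg_\ev$ and $\fg_\od$ with $\mathfrak{gl}_n$. By Theorem \ref{thm_geom}(2), every odd diagonal matrix $x=\operatorname{diag}(t_i)$ is conjugate into $\fk_\od$. Choose the $t_i^2$ linearly independent over $\mathbb F_p$, and conjugate $K$ so that $x\in\fk_\od$. The restricted subalgebra generated by $x^2$ is $\ft$. So $\fk$ is spanned by $\ft$, by $\fk_\od\cap V$, and by off-diagonal matrix units. The operator $\ad x$ exchanges the even and odd units in each position up to nonzero scalars, so the same positions occur in both parities.

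Thus $\fk_\ev$ is the incidence algebra of a preorder. It contains a regular nilpotent matrix, so the preorder is total and $\fk_\ev$ is the Lie algebra $\fp$ of a parabolic subgroup $P_0$. Moreover $[\fp,\fp]\sub\fk_\od\sub\fp$.

Suppose $\fk_\od\neq\fp$. Then the traces of the diagonal blocks satisfy a nontrivial linear relation on $\fk_\od$. The eigenvalues of every diagonal matrix would satisfy a fixed nontrivial linear relation in some order, which is absurd. So $\fk_\od=\fp$. Finally, conjugate $K$ back so that $U\sub K$. Then $\fp$ contains $\Lie U$, so $P_0\supseteq B_0$. Hence $V\sub\fk_\od$ and $S_A\sub K$.

\emph{Minimality.} Let $A$ and $A'$ be adapted, and suppose $gS_{A'}g^{-1}\sub S_A$. Choose a strictly dominant $\lambda$ in a chamber of $\fa_A$, so that $S_A\sub P_\lambda$ and $(P_\lambda)_0=B_0$. Then $gUg^{-1}\sub B_0$, so $g$ lies in $B_0$, which normalizes $S_{A'}$. Hence $S_{A'}\sub P_\lambda$, and $\lambda$ vanishes on $A'^\circ$. This forces $A'^\circ=A^\circ$ and $A'=A$. So the $S_A$ are minimal and pairwise non-conjugate. They are counted by Lemma \ref{lem_uncross}.\qed

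\subsection{Proof of Theorem \ref{thm_zero}}
The subgroups $D$ and $Q(2)^d\times Q(1)^{n-2d}$ are splitting by \cite{SS1,SV}. By Proposition \ref{prop_Pc} we may replace each factor $Q(2)$ by $B(2)$. This proves sufficiency.

Let $K$ be splitting. In characteristic zero, $T_yY_0=(\fg_\ev/(\fg_y)_\ev)^S$ is the image of $\fc_\ev$ for each $y\in Y_0$. So the $C_0$-orbits in $Y_0$ are open, and hence closed and finite in number. By Theorem \ref{thm_fixed} we may conjugate $K$ so that $V\sub\fk_\od$. This proves (1).

For $Q(n)$ it gives $\ft\sub\fk$, so $\fk_\od$ is spanned by $V$ and matrix units. By Theorem \ref{thm_geom}(2), $\fk_\od$ contains a matrix $z$ of rank $d$ with $z^2=0$. Choose a set $I$ of $d$ coordinates that are independent on $\operatorname{im}z$. Since $\operatorname{im}z\sub\ker z$, we can enlarge $I$ to a set of $n-d$ coordinates independent on $\ker z$. Let $J$ be the complement of the larger set. Then $I\cap J=\emptyset$, and the minor of $z$ with rows $I$ and columns $J$ is nonzero. A nonzero term of this minor gives $d$ disjoint pairs $(i,j)$ whose odd matrix units lie in $\fk_\od$. Together with $V$ they generate a conjugate of $B(2)^d\times Q(1)^{n-2d}$.\qed

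\subsection{Consequences}

\begin{cor}\label{cor_psl}
Let $p\neq2$. A subgroup of $SL(m|n)$ is splitting in $SL(m|n)$ if and only if it is splitting in $GL(m|n)$. A subgroup of $PSL(n|n)$ is splitting if and only if its preimage in $SL(n|n)$ is.
\end{cor}

\begin{proof}
By Lemma \ref{lem_formal}(2), $SL(m|n)$ is splitting in $GL(m|n)$, which gives one implication. For the other, it suffices to show that $K=S_A$, or $K=D$ if $p=0$, is splitting in $SL(m|n)$. By Lemma \ref{lem_formal}(5), $TK\cap SL(m|n)$ is splitting in $SL(m|n)$, and $K$ is normal in it with diagonalizable quotient. The last assertion is Lemma \ref{lem_formal}(4).
\end{proof}

\begin{cor}\label{cor_qred}
Let $G$ and $p>0$ be as in Theorem \ref{thm_main}, and exclude the case $G=SOSp(1|2n)$ with $p>2n$. A quasireductive subgroup $K$ is splitting if and only if $K_0\supseteq[G_0,G_0]$ and $\fk_\od=\fg_\od$.
\end{cor}

\begin{proof}
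Sufficiency is Lemma \ref{lem_formal}(2). Conversely, we may assume that $S_A\sub K$. The reductive group $K_0$ contains a conjugate of $U$ that meets $U$ trivially, and these two groups generate $[G_0,G_0]$. In every case considered, the odd generators of $S_A$ generate $\fg_\od$ as a $[G_0,G_0]$-module.
\end{proof}

\end{document}
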